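\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bG}{\mathbf G}
\newcommand{\BR}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of $L_1$ maximal regularity]
{A short proof of the $L_1$ maximal regularity for compressible
viscous fluid flows in domains with compact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
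\thanks{MSC 2020: Primary 76N10; Secondary 35Q30, 35B65.}

\begin{abstract}
Kuo and Shibata proved the $L_1$ in time and $B^{s+1}_{q,1}\times B^s_{q,1}$
in space maximal regularity for the compressible Navier--Stokes equations
linearized at a variable density, with non-slip conditions in a bounded or
exterior $C^3$ domain. We give a short proof of their theorem for the same
range of exponents. The only result on boundary value problems that we quote
is the classical $W^2_p$ and $W^3_p$ regularity of the stationary Lam\'e system
with constant coefficients. A weighted energy estimate produces the
variable density Lam\'e semigroup on $L_p$. Its symmetry turns smoothing
estimates into estimates for Besov data, and one integration in time gives the
$L_1$ bound. No solution formula, freezing of the density, or resolvent
estimate in Besov spaces is needed.
\end{abstract}

\maketitle
\tableofcontents

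\section{Introduction}\label{sec:1}

Let $\Omega\subset\BR^N$, $N\ge2$, be a bounded or exterior domain with compact
$C^3$ boundary. If the Navier--Stokes equations of a barotropic compressible
fluid in $\Omega$ are written in Lagrange coordinates and linearized at a
density $\eta_0(x)$, one obtains the generalized Stokes equations
\begin{equation}\label{eq:stokes}
\left\{\begin{aligned}
\pd_t\rho+\eta_0\dv\bu&=F&&\text{in $\Omega\times(0,T)$},\\
\eta_0\pd_t\bu-\alpha\Delta\bu-\beta\nabla\dv\bu+\nabla(P'(\eta_0)\rho)&=\bG
&&\text{in $\Omega\times(0,T)$},\\
\bu&=0&&\text{on $\pd\Omega\times(0,T)$},\\
(\rho,\bu)|_{t=0}&=(\rho_0,\bu_0)&&\text{in $\Omega$}.
\end{aligned}\right.
\end{equation}
The viscosities are constants with $\alpha>0$ and $\alpha+\beta>0$, and the
pressure $P$ is a smooth function on $(0,\infty)$. We write
$\eta_0=\rho_*+\tilde\eta_0$ with a constant $\rho_*$, and suppose that
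\begin{equation}\label{eq:bounds}
\rho_1<\rho_*<\rho_2,\qquad \rho_1<\eta_0(x)<\rho_2\quad(x\in\Omega)
\end{equation}
for some positive constants $\rho_1$ and $\rho_2$.

\subsection{The $L_1$ maximal regularity theorem}
Put $\CH^s_{q,1}=B^{s+1}_{q,1}(\Omega)\times B^s_{q,1}(\Omega)^N$. Our purpose is
a simple proof of the following theorem of Kuo and Shibata
\cite[Theorem 1]{KS}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:bounds} and one of the following conditions:
\begin{enumerate}
\item $\eta_0=\rho_*$, $1<q<\infty$ and $-1+1/q<s<1/q$;
\item $\tilde\eta_0\in B^{s+1}_{q,1}(\Omega)$, $N-1<q<2N$ and $-1+N/q\le s<1/q$.
\end{enumerate}
Then there are positive constants $\gamma_0$ and $C$ with the following
property. For every $T>0$, $(\rho_0,\bu_0)\in\CH^s_{q,1}$ and
$(F,\bG)\in L_1((0,T),\CH^s_{q,1})$, problem \eqref{eq:stokes} has exactly one
solution in the class
\begin{equation}\label{eq:class}
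(\rho,\bu)\in W^1_1((0,T),\CH^s_{q,1}),\qquad
\bu\in L_1((0,T),B^{s+2}_{q,1}(\Omega)^N),
\end{equation}
and for all $\gamma\ge\gamma_0$,
\begin{multline}\label{eq:main}
\|(\pd_t\rho,\rho)\|_{L_1((0,T),B^{s+1}_{q,1})}
+\|\pd_t\bu\|_{L_1((0,T),B^s_{q,1})}+\|\bu\|_{L_1((0,T),B^{s+2}_{q,1})}\\
\le Ce^{\gamma T}\bigl(\|(\rho_0,\bu_0)\|_{\CH^s_{q,1}}
+\|(F,\bG)\|_{L_1((0,T),\CH^s_{q,1})}\bigr).
\end{multline}
The constants $\gamma_0$ and $C$ depend only on $\Omega$, $q$, $s$, $\alpha$,
$\beta$, $P$, $\rho_*$, $\rho_1$, $\rho_2$ and an upper bound for
$\|\tilde\eta_0\|_{B^{s+1}_{q,1}}$.
\end{thm}

\begin{remark}
In \cite{KS} it is also assumed that $P'$ is positive, which we do not need.
The theorem is applied there to the local well-posedness of the nonlinear
equations. We do not repeat that application.
\end{remark}

\subsection{A short history}
Da Prato and Grisvard \cite{DG} showed that the generator of an analytic
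semigroup has $L_1$ maximal regularity in the real interpolation spaces, with
second index $1$, between the underlying space and its domain. Danchin and
Tolksdorf \cite{DT} applied this to compressible flows in smooth bounded
domains. They start from the elliptic regularity and the analyticity in $L_p$ of
the Lam\'e operator, extrapolate the operator to a space of order $-2$, and
identify the resulting interpolation spaces with Besov spaces. A variable
density is then treated by localization in Besov norms.

Kuo \cite{Kuo} and Kuo and Shibata \cite{KSh} treated the half-space by the
method of Shibata and Watanabe \cite{SW}, in which $L_1$ integrability follows
by interpolating two bounds for data of regularity above and below $s$. In
\cite{KS} these bounds come from Besov estimates of the resolvent and of its
derivative in the spectral parameter. They are proved in turn for the whole
space, the half-space, bent half-spaces and $\Omega$, and then for the coupled
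system.

The work closest in spirit to ours is that of Xu \cite{Xu} on the whole space.
Following McIntosh and Nahmod \cite{MN}, he regards the Lam\'e operator divided
by a rough density as a single operator, self-adjoint in a weighted $L_2$ space.
For $N=2,3$ he proves Gaussian bounds with the exponential weights of Davies
\cite{Da}, and he obtains $L_1$ maximal regularity by comparing Besov norms with
norms defined by the semigroup. For constant density, off-diagonal estimates of
the Lam\'e resolvent in domains were used by Mitrea and Monniaux \cite{MM}.

We borrow the point of view of \cite{MN,Xu} and the weights of \cite{Da}. The
time integration in Proposition \ref{prop:L1} below is a variant of the
arguments in \cite{DG}, \cite[Section 2]{DT} and \cite{SW}, and it is customary
to treat the pressure as a lower order term on finite time intervals. Our
contribution is an arrangement of these ideas that makes the analysis of the
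boundary and of the density in Besov spaces unnecessary.

\subsection{Why is the proof shorter?}
Let
\begin{equation}\label{eq:L}
L=1-\alpha\Delta-\beta\nabla\dv,\qquad A=\eta_0^{-1}L.
\end{equation}
We construct the semigroup $S_p(t)=e^{-tA}$, with Dirichlet conditions, only on
Lebesgue spaces $L_p$ (Section \ref{sec:3}). There the bounds
\eqref{eq:bounds} suffice, so the density never has to be frozen. Besov data
enter through the identity
\[
\int_\Omega LS_q(t)\bff\cdot\bg\,dx=\int_\Omega\bff\cdot LS_{q'}(t)\bg\,dx .
\]
By this identity, smoothing estimates for $S_{q'}(t)$ bound $AS_q(t)\bff$ in
$L_q$ by Besov norms of $\bff$ of both positive and negative order. The $L_1$
estimate then follows for all $s$ at once (Section \ref{sec:4}), with no
extrapolated operator and no interpolation of spaces with boundary conditions.
The density equation is added by a Picard iteration (Section \ref{sec:5}).

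Besides textbook facts on function spaces and analytic semigroups, we quote
only the elliptic regularity stated in Proposition \ref{prop:ADN}. It concerns
constant coefficients and Sobolev spaces of integer order, and it involves
neither time, nor a spectral parameter, nor the density. No result of
\cite{DG,DT,Kuo,KSh,KS,SW,Xu} is used.

\section{Preparations}\label{sec:2}

\subsection{Symbols}
Function spaces are taken over $\Omega$ unless another set is indicated, and
the same symbol is used for scalar and vector valued functions. Functions may
be complex valued. We write $\|\cdot\|_p$ for the $L_p$ norm, $p'=p/(p-1)$, and
$(\bff,\bg)=\int_\Omega\bff\cdot\bg\,dx$ for the bilinear pairing. For
$1<p<\infty$ let
\[
D_p=\{\bv\in W^2_p(\Omega)^N\mid \bv|_{\pd\Omega}=0\}.
\]
Integration by parts gives
\begin{equation}\label{eq:green}
(L\bv,\bw)=(\bv,L\bw)\qquad(\bv\in D_p,\ \bw\in D_{p'}).
\end{equation}
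Constants $C$ never depend on $t$, $T$ or the spectral parameter $\lambda$.

\subsection{Besov spaces and their properties}
The space $B^\mu_{p,r}$ consists of the restrictions to $\Omega$ of the elements
of $B^\mu_{p,r}(\BR^N)$, with the quotient norm. Thus $\nabla$ is bounded from
$B^{\mu+1}_{p,r}$ to $B^\mu_{p,r}$. We write $W^\mu_p$ for the Sobolev space if
$\mu=0,1,2,\dots$, and for $B^\mu_{p,p}$ if $\mu\in\BR$ is not an integer. In both
cases $B^\mu_{p,1}\hookrightarrow W^\mu_p$. We use the following standard facts,
in which $1<p<\infty$.

\begin{enumerate}
\item[(B1)] If $\mu_0\ne\mu_1$, $0<\vartheta<1$, $1\le r\le\infty$ and
$\mu=(1-\vartheta)\mu_0+\vartheta\mu_1$, then
$(W^{\mu_0}_p,W^{\mu_1}_p)_{\vartheta,r}=B^\mu_{p,r}$. In particular,
$\|f\|_{B^\mu_{p,1}}\le C\|f\|_{W^{\mu_0}_p}^{1-\vartheta}
\|f\|_{W^{\mu_1}_p}^{\vartheta}$.
\item[(B2)] If $0<\sigma<1/p$, then $C_0^\infty(\Omega)$ is dense in
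$W^\sigma_p$, and $W^{-\sigma}_{p'}$ is the dual of $W^\sigma_p$ under a pairing
that extends $(\cdot,\cdot)$.
\item[(B3)] If $p>2$ and $\kappa=N(1/2-1/p)$, the Gagliardo--Nirenberg
inequalities hold:
\[
\|\nabla^jf\|_p\le C\|f\|_{W^2_p}^{(j+\kappa)/(2+\kappa)}
\|f\|_2^{(2-j)/(2+\kappa)}\qquad(j=0,1).
\]
\item[(B4)] If $\mu\ge N/p$, then $B^\mu_{p,1}(\BR^N)$ is an algebra embedded in
$L_\infty(\BR^N)$. If $\Psi\in C_0^\infty(\BR)$ and $\Psi(0)=0$, then
$f\mapsto\Psi(f)$ maps bounded sets of real functions in this space to bounded
sets.
\end{enumerate}
For (B1) and (B3) on $\BR^N$ see \cite[Section 2.4]{Tr} and \cite{Ni}; they pass
to domains by the extension operator of \cite{Ry}. For (B2) see
\cite[Section 1.4]{Gr} or \cite[Sections 4.3.2 and 4.8.2]{Tr}, and for (B4) see
\cite[Corollary 2.86 and Theorem 2.87]{BCD}. Where these sources assume a bounded
domain, one cut-off function reduces an exterior domain to a bounded one and
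$\BR^N$.

Given $q$ and $s$ as in Theorem \ref{thm:main}, we fix numbers $a$ and $b$ with
\begin{equation}\label{eq:ab}
\max(s,0)<a<\frac1q,\qquad \max(-s,0)<b<\frac1{q'},\qquad
\text{and } b<\frac Nq\text{ in case (2)}.
\end{equation}
This is possible in case (2) because $-s\le1-N/q<\min(1/q',N/q)$. By (B1),
\begin{equation}\label{eq:interp}
B^s_{q,1}=(W^{-b}_q,W^a_q)_{\theta,1},\qquad\theta=\frac{s+b}{a+b}.
\end{equation}
Hence $W^a_q$ is dense in $B^s_{q,1}$, and by (B2) so is $C_0^\infty(\Omega)$.

\subsection{Multiplication by functions of the density}
The following product estimate is well known, and we include its short proof.

\begin{lem}\label{lem:mult}
Under the assumptions of Theorem \ref{thm:main}, let
$\Phi\in C^\infty((0,\infty))$. Then multiplication by $\Phi(\eta_0)$ is bounded on
$B^{s+1}_{q,1}$, $W^a_q$, $W^b_{q'}$ and $B^s_{q,1}$.
\end{lem}

\begin{proof}
Only case (2) needs a proof. Take $\Psi\in C_0^\infty(\BR)$ with
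$\Psi(z)=\Phi(\rho_*+z)-\Phi(\rho_*)$ for $\rho_1\le\rho_*+z\le\rho_2$, and apply
(B4) to a real extension of $\tilde\eta_0$. We obtain
$\Phi(\eta_0)=\Phi(\rho_*)+m|_\Omega$ with $m\in B^{s+1}_{q,1}(\BR^N)$. The algebra
property gives the assertion for $B^{s+1}_{q,1}$.

Let $(p,\sigma)$ be $(q,a)$ or $(q',b)$, so that $0<\sigma<\min(1,N/p,N/q)$, and
put $1/p^*=1/p-\sigma/N$. In this paragraph all spaces are over $\BR^N$. The
differences $\delta_hf=f(\cdot+h)-f$ satisfy
\[
\|\delta_h(mf)\|_p\le\|m\|_\infty\|\delta_hf\|_p
+\|\delta_hm\|_{N/\sigma}\|f\|_{p^*}.
\]
Multiply by $|h|^{-\sigma}$ and take the norm in $L_p(|h|^{-N}dh)$. The Sobolev
embeddings $B^{s+1}_{q,1}\hookrightarrow B^\sigma_{N/\sigma,p}$ and
$W^\sigma_p\hookrightarrow L_{p^*}$ give
$\|mf\|_{W^\sigma_p}\le C\|m\|_{B^{s+1}_{q,1}}\|f\|_{W^\sigma_p}$.

Restriction to $\Omega$ proves the assertion for $W^a_q$ and $W^b_{q'}$. By the
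duality (B2), pointwise multiplication on $L_q$ extends boundedly to $W^{-b}_q$.
The assertion for $B^s_{q,1}$ now follows from \eqref{eq:interp}.
\end{proof}

\subsection{The stationary Lam\'e equations}
If $\bv\in W^1_2$ has zero trace, then $\|\dv\bv\|_2\le\|\nabla\bv\|_2$ by
Plancherel's theorem. Therefore
\begin{equation}\label{eq:coercive}
\alpha\|\nabla\bv\|_2^2+\beta\|\dv\bv\|_2^2
\ge\min(\alpha,\alpha+\beta)\|\nabla\bv\|_2^2 .
\end{equation}
Thus the operator $L$ in \eqref{eq:L} is strongly elliptic, and the classical
regularity theory of the Dirichlet problem applies to it.

\begin{prop}[Agmon--Douglis--Nirenberg]\label{prop:ADN}
Let $1<p,r<\infty$ and $k\in\{0,1\}$. If $\bv\in W^1_r\cap L_p$ has zero trace and
$L\bv\in W^k_p$, then $\bv\in W^{k+2}_p$ and
\[
\|\bv\|_{W^{k+2}_p}\le C(\|L\bv\|_{W^k_p}+\|\bv\|_p).
\]
\end{prop}

For a bounded $C^3$ domain this is the theorem that $L$ is an isomorphism from
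$D_p\cap W^{k+2}_p$ onto $W^k_p$, weak solutions being unique by duality; see
\cite[Section 10]{ADN} and \cite[Chapter 6]{Mo}. For an exterior domain, sum the
$p$-th powers of the corresponding interior estimates over unit balls of bounded
overlap. This gives the conclusion on $\{|x|>R\}$ for a large $R$. Then apply the
bounded case to $\chi\bv$ in $\Omega\cap\{|x|<2R\}$, where
$\chi\in C_0^\infty(\{|x|<2R\})$ equals $1$ for $|x|\le R$.

\section{On the Lam\'e semigroup in $L_p$}\label{sec:3}

This section deals with the resolvent problem
\begin{equation}\label{eq:res}
L_\lambda\bu:=\lambda\eta_0\bu+L\bu=\bff\quad\text{in $\Omega$},\qquad
\bu|_{\pd\Omega}=0.
\end{equation}
Here $\eta_0$ may be any measurable function satisfying \eqref{eq:bounds}.

\begin{thm}\label{thm:res}
Let $1<p<\infty$ and $\re\lambda\ge0$. Then $L_\lambda:D_p\to L_p$ is bijective, and
\begin{equation}\label{eq:resest}
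(1+|\lambda|)\|\bu\|_p+\|\bu\|_{W^2_p}\le C\|L_\lambda\bu\|_p\qquad(\bu\in D_p),
\end{equation}
where $C$ depends only on $\Omega$, $p$, $\alpha$, $\beta$, $\rho_1$ and $\rho_2$.
\end{thm}

\begin{proof}
Put $\ell=(1+|\lambda|)^{1/2}$. Since $\re\lambda\ge0$, \eqref{eq:coercive} gives
$\ell^2\|\bv\|_2^2+\|\nabla\bv\|_2^2\le C|(L_\lambda\bv,\bar\bv)|$ for $\bv\in D_2$.
From this and from Proposition \ref{prop:ADN}, respectively, we get
\begin{align}
\ell^2\|\bv\|_2+\ell\|\nabla\bv\|_2&\le C\|L_\lambda\bv\|_2
&&(\bv\in D_2),\label{eq:energy}\\
\|\bv\|_{W^2_p}&\le C(\|L_\lambda\bv\|_p+\ell^2\|\bv\|_p)
&&(\bv\in D_p).\label{eq:ell}
\end{align}

Let $\bff\in C_0^\infty(\Omega)^N$. By the Lax--Milgram lemma, \eqref{eq:res} has a
unique solution $\bu\in W^1_2$. Since $L\bu=\bff-\lambda\eta_0\bu$, Proposition
\ref{prop:ADN} shows that $\bu\in D_p$ whenever $\bu\in L_p$. Starting from $p=2$
and using Sobolev's embedding finitely many times, we find that $\bu\in D_p$ for
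each $p\in[2,\infty)$. We claim that
\begin{equation}\label{eq:claim}
\ell^2\|\bu\|_p\le C\|\bff\|_p\qquad(1<p<\infty).
\end{equation}
For $p=2$ this is contained in \eqref{eq:energy}.

\smallskip
\emph{The case $p>2$.} Let $\kappa=N(1/2-1/p)$ and
$[\bv]=\|\bv\|_p+\ell^\kappa\|\bv\|_2$. By (B3) and Young's inequality, for every
$\delta>0$,
\[
\ell^2\|\bv\|_p+\ell\|\nabla\bv\|_p
\le\delta\|\bv\|_{W^2_p}+C_\delta\ell^{2+\kappa}\|\bv\|_2 .
\]
We insert \eqref{eq:ell}, take $\delta$ small and use \eqref{eq:energy}. The result is
\begin{equation}\label{eq:mixed}
\ell^2[\bv]+\ell[\nabla\bv]\le C[L_\lambda\bv]\qquad(\bv\in D_2\cap D_p).
\end{equation}
To remove the $L_2$ part of the norm, we apply this to $\bv=\omega_y\bu$, where
\[
\omega_y(x)=\exp\bigl(-\varepsilon(1+\ell^2|x-y|^2)^{1/2}\bigr),\qquad
y\in\BR^N,\quad 0<\varepsilon\le1.
\]
Since $|\nabla^j\omega_y|\le C\varepsilon\ell^j\omega_y$ for $j=1,2$, we have the
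pointwise bound
\[
|L_\lambda\bv-\omega_y\bff|
\le C\varepsilon\,\omega_y(\ell^2|\bu|+\ell|\nabla\bu|)
\le C\varepsilon(\ell^2|\bv|+\ell|\nabla\bv|).
\]
Fix $\varepsilon$, independently of $\lambda$ and $y$, so small that this error is
absorbed by the left side of \eqref{eq:mixed}. Then
\[
\ell^2\|\omega_y\bu\|_p
\le C(\|\omega_y\bff\|_p+\ell^\kappa\|\omega_y\bff\|_2)
\le C\|\omega_y^{1/2}\bff\|_p .
\]
The last step is H\"older's inequality, with $1/2=1/p+\kappa/N$ and
$\|\omega_y^{1/2}\|_{N/\kappa}\le C\ell^{-\kappa}$. Now take $p$-th powers and
integrate over $y\in\BR^N$. Both $\int\omega_y(x)^p\,dy$ and
$\int\omega_y(x)^{p/2}\,dy$ are constant multiples of $\ell^{-N}$, so
\eqref{eq:claim} follows.

\smallskip
\emph{The case $p<2$.} Let $\bw\in D_2$ solve $L_\lambda\bw=\bg$ with
$\bg\in C_0^\infty(\Omega)^N$. By \eqref{eq:green} and the previous case,
$|(\bu,\bg)|=|(\bff,\bw)|\le C\ell^{-2}\|\bff\|_p\|\bg\|_{p'}$. Thus $\bu\in L_p$ and
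\eqref{eq:claim} holds. In particular $\bu\in D_p$.

\smallskip
By \eqref{eq:ell}, \eqref{eq:claim} and density, problem \eqref{eq:res} has a solution
in $D_p$ satisfying \eqref{eq:resest} for every $\bff\in L_p$ and every
$p\in(1,\infty)$. By \eqref{eq:green}, surjectivity for $p'$ implies injectivity for $p$.
\end{proof}

Consider $A=\eta_0^{-1}L$ in $L_p$ with the dense domain $D_p$. Since
$(\lambda+A)^{-1}\bff=L_\lambda^{-1}(\eta_0\bff)$, the operators
$(1+|\lambda|)(\lambda+A)^{-1}$ are uniformly bounded for $\re\lambda\ge0$. By the
generation theorem \cite[Section 3.7]{ABHN}, $-A$ generates a bounded analytic
$C_0$ semigroup $S_p(t)$ on $L_p$, and
$\|A^jS_p(t)\bff\|_p\le Ct^{-j}\|\bff\|_p$ for all $t>0$ and $j=0,1,2$.
Moreover, $\|\bv\|_{W^2_p}\le C\|A\bv\|_p$ on $D_p$ by \eqref{eq:resest}. Hence (B1)
yields
\begin{equation}\label{eq:smooth}
\|A^jS_p(t)\bff\|_{W^\mu_p}\le Ct^{-j-\mu/2}\|\bff\|_p
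\qquad(t>0,\ j=0,1,\ 0\le\mu\le2).
\end{equation}

Let $\bff\in L_p$ and $\bg\in L_{p'}$. By \eqref{eq:green}, the function
$\tau\mapsto(\eta_0S_p(t-\tau)\bff,S_{p'}(\tau)\bg)$ has derivative zero on $(0,t)$.
Hence $(\eta_0S_p(t)\bff,\bg)=(\eta_0\bff,S_{p'}(t)\bg)$, and differentiation in $t$
gives
\begin{equation}\label{eq:sym}
(LS_p(t)\bff,\bg)=(\bff,LS_{p'}(t)\bg)\qquad(t>0).
\end{equation}

\section{$L_1$ integrability of the Lam\'e semigroup}\label{sec:4}

From now on the assumptions of Theorem \ref{thm:main} are in force. We turn to
the evolution problem
\begin{equation}\label{eq:lame}
\eta_0\pd_t\bu+L\bu=\bg\quad\text{in $\Omega\times(0,T)$},\qquad
\bu|_{\pd\Omega}=0,\qquad\bu|_{t=0}=\bu_0 .
\end{equation}

\begin{thm}\label{thm:lame}
For $T>0$, $\bu_0\in B^s_{q,1}$ and $\bg\in L_1((0,T),B^s_{q,1})$, problem
\eqref{eq:lame} has exactly one solution
$\bu\in W^1_1((0,T),B^s_{q,1})\cap L_1((0,T),B^{s+2}_{q,1})$. With $C$ independent of $T$,
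\begin{equation}\label{eq:lameest}
\|\pd_t\bu\|_{L_1((0,T),B^s_{q,1})}+\|\bu\|_{L_1((0,T),B^{s+2}_{q,1})}
\le C\bigl(\|\bu_0\|_{B^s_{q,1}}+\|\bg\|_{L_1((0,T),B^s_{q,1})}\bigr).
\end{equation}
\end{thm}

The proof rests on two estimates, one from $L_q$ into a Besov space and one from
Besov spaces into $L_q$. Recall the numbers $a$ and $b$ fixed in \eqref{eq:ab}.

\begin{lem}\label{lem:two}
For $t>0$ and $\nu\in\{-b,a\}$,
\begin{align}
\|S_q(t)\bff\|_{B^{s+2}_{q,1}}&\le Ct^{-1-s/2}\|\bff\|_q
&&(\bff\in L_q),\label{eq:out}\\
\|AS_q(t)\bff\|_q&\le Ct^{-1+\nu/2}\|\bff\|_{W^\nu_q}
&&(\bff\in L_q\cap W^\nu_q).\label{eq:in}
\end{align}
\end{lem}

\begin{proof}
Both estimates come from
\begin{equation}\label{eq:LS}
\|LS_p(t)\bff\|_{W^\sigma_p}\le Ct^{-1-\sigma/2}\|\bff\|_p
\quad\text{for }(p,\sigma)=(q,a),\ (q',b),\ (q',-a).
\end{equation}
For the first two pairs, write $L=\eta_0A$ and use Lemma \ref{lem:mult} and
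\eqref{eq:smooth} with $j=1$. For the third, use the boundedness of
$L:W^{2-a}_{q'}\to W^{-a}_{q'}$ and \eqref{eq:smooth} with $j=0$.

By Theorem \ref{thm:res} with $\lambda=0$ and Proposition \ref{prop:ADN}, the inverse
of $L:D_q\to L_q$ is bounded from $W^k_q$ to $W^{k+2}_q$ for $k=0,1$. By (B1) it is
bounded from $W^a_q$ to $W^{a+2}_q$. Thus \eqref{eq:LS} gives
\[
\|S_q(t)\bff\|_{W^{a+2}_q}\le Ct^{-(a+2)/2}\|\bff\|_q .
\]
Since $0<s+2<a+2$, interpolation with $\|S_q(t)\bff\|_q\le C\|\bff\|_q$ proves
\eqref{eq:out}.

For $\bg\in L_{q'}$, we obtain from \eqref{eq:sym}, (B2) and \eqref{eq:LS} that
\[
|(\eta_0AS_q(t)\bff,\bg)|
\le C\|\bff\|_{W^\nu_q}\|LS_{q'}(t)\bg\|_{W^{-\nu}_{q'}}
\le Ct^{-1+\nu/2}\|\bff\|_{W^\nu_q}\|\bg\|_{q'} .
\]
As $\eta_0>\rho_1$, this proves \eqref{eq:in}.
\end{proof}

\begin{prop}\label{prop:L1}
For $\bff\in C_0^\infty(\Omega)^N$,
\[
\int_0^\infty\|S_q(t)\bff\|_{B^{s+2}_{q,1}}\,dt\le C\|\bff\|_{B^s_{q,1}} .
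\]
\end{prop}

\begin{proof}
By \eqref{eq:out} and the semigroup law, $S_q(t)\bff$ is a $C^1$ function of $t>0$
with values in $B^{s+2}_{q,1}$, and it tends to zero there as $t\to\infty$. Hence
\[
S_q(t)\bff=\int_t^\infty AS_q(\tau)\bff\,d\tau
=\int_t^\infty S_q(\tau/2)AS_q(\tau/2)\bff\,d\tau .
\]
Using \eqref{eq:out} and Fubini's theorem, and substituting $\tau=2t$, we get
\begin{equation}\label{eq:step}
\int_0^\infty\|S_q(t)\bff\|_{B^{s+2}_{q,1}}\,dt
\le C\int_0^\infty t^{-s/2}\|AS_q(t)\bff\|_q\,dt .
\end{equation}
Let
\[
K(z,\bff)=\inf\{\|\bff_0\|_{W^{-b}_q}+z\|\bff_1\|_{W^a_q}\mid\bff=\bff_0+\bff_1\}.
\]
In each such decomposition $\bff_1\in L_q$, and therefore $\bff_0\in L_q$. Applying
\eqref{eq:in} to the two parts gives
\[
\|AS_q(t)\bff\|_q\le Ct^{-1-b/2}K(t^{(a+b)/2},\bff).
\]
With $z=t^{(a+b)/2}$, the right side of \eqref{eq:step} is thus at most
$C\int_0^\infty z^{-\theta}K(z,\bff)\,dz/z$. By \eqref{eq:interp}, this integral is
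equivalent to $\|\bff\|_{B^s_{q,1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lame}]
\emph{Existence.} By Lemma \ref{lem:mult}, multiplication by $\eta_0$ is an
isomorphism of $B^s_{q,1}$. Put $\bh=\eta_0^{-1}\bg$. Suppose first that
$\bu_0\in C_0^\infty(\Omega)^N$, and that $\bh$ is a finite sum of terms
$\chi(t)\bff(x)$ with $\chi\in C_0^\infty((0,T))$ and $\bff\in C_0^\infty(\Omega)^N$.
Then
\[
\bu(t)=S_q(t)\bu_0+\int_0^tS_q(t-\tau)\bh(\tau)\,d\tau
\]
belongs to $C^1([0,T],L_q)\cap C([0,T],D_q)$ and solves \eqref{eq:lame}. Proposition
\ref{prop:L1} and Fubini's theorem give
\[
\|\bu\|_{L_1((0,T),B^{s+2}_{q,1})}
\le C\bigl(\|\bu_0\|_{B^s_{q,1}}+\|\bh\|_{L_1((0,T),B^s_{q,1})}\bigr).
\]
The equation $\pd_t\bu=\bh-\eta_0^{-1}L\bu$ then shows that
$\bu\in W^1_1((0,T),B^s_{q,1})$ and that \eqref{eq:lameest} holds. Such data are dense,
so \eqref{eq:lameest} lets us pass to the limit for general data. The boundary
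condition is preserved because $B^{s+2}_{q,1}\hookrightarrow W^1_q$.

\emph{Uniqueness.} Let $\bu$ be a solution with zero data, and put
$\bw(t)=\int_0^t\bu(\tau)\,d\tau$. Then $\bw\in W^1_1((0,T),W^1_q)$ has zero trace, and
$L\bw(t)=-\eta_0\bu(t)\in L_q$ for almost every $t$. For these $t$, Proposition
\ref{prop:ADN} gives $\bw(t)\in D_q$, so that $\pd_t\bw+A\bw=0$ in $L_q$ almost
everywhere. Hence $\tau\mapsto S_q(t-\tau)\bw(\tau)$ is constant on $[0,t]$. Since
$\bw(0)=0$, we conclude that $\bw=0$ and $\bu=0$.
\end{proof}

\section{On the generalized Stokes equations: a proof of Theorem \ref{thm:main}}
\label{sec:5}

For $U=(\rho,\bu)$ in the class \eqref{eq:class} and $0\le t\le T$, put
\[
E_t(U)=\|U(0)\|_{\CH^s_{q,1}}
+\int_0^t\bigl(\|\pd_\tau U\|_{\CH^s_{q,1}}+\|\bu\|_{B^{s+2}_{q,1}}\bigr)\,d\tau .
\]
Then $E_T$ is a complete norm on this class, and $\|U(t)\|_{\CH^s_{q,1}}\le E_t(U)$.

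We first solve the triangular system
\begin{equation}\label{eq:tri}
\pd_t\rho+\eta_0\dv\bu=F,\quad \eta_0\pd_t\bu+L\bu=\bg,\quad
\bu|_{\pd\Omega}=0,\quad U(0)=(\rho_0,\bu_0).
\end{equation}
Theorem \ref{thm:lame} determines $\bu$, and then
$\rho(t)=\rho_0+\int_0^t(F-\eta_0\dv\bu)\,d\tau$. By Theorem \ref{thm:lame} on $(0,t)$
and Lemma \ref{lem:mult},
\begin{equation}\label{eq:triest}
E_t(U)\le C_1\bigl(\|(\rho_0,\bu_0)\|_{\CH^s_{q,1}}
+\|(F,\bg)\|_{L_1((0,t),\CH^s_{q,1})}\bigr)\qquad(0<t\le T).
\end{equation}

Problem \eqref{eq:stokes} is \eqref{eq:tri} with $\bg=\bG+\CR U$, where
\[
\CR U=\bu-\nabla(P'(\eta_0)\rho).
\]
By Lemma \ref{lem:mult}, $\|\CR U\|_{B^s_{q,1}}\le C_2\|U\|_{\CH^s_{q,1}}$. Let $U^{(0)}$
solve \eqref{eq:tri} with $\bg=\bG$. Let $U^{(n+1)}$ solve it with zero initial data,
$F=0$ and $\bg=\CR U^{(n)}$. Write
\[
M=\|(\rho_0,\bu_0)\|_{\CH^s_{q,1}}+\|(F,\bG)\|_{L_1((0,T),\CH^s_{q,1})}.
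\]
Then \eqref{eq:triest} and induction give
\[
E_t(U^{(n+1)})\le C_1C_2\int_0^tE_\tau(U^{(n)})\,d\tau,\qquad
E_t(U^{(n)})\le C_1M\frac{(C_1C_2t)^n}{n!}.
\]
Thus $U=\sum_{n\ge0}U^{(n)}$ converges in the class \eqref{eq:class}, solves
\eqref{eq:stokes}, and satisfies $E_T(U)\le C_1e^{C_1C_2T}M$. The left side of
\eqref{eq:main} is at most $(1+T)E_T(U)$. Hence \eqref{eq:main} holds with $C=C_1$ and
$\gamma_0=C_1C_2+1$.

The difference $V$ of two solutions satisfies
$E_t(V)\le C_1C_2\int_0^tE_\tau(V)\,d\tau$ by \eqref{eq:triest}, so it vanishes by
Gronwall's lemma. Finally, $\eta_0$ has entered the constants only through
\eqref{eq:bounds} and Lemma \ref{lem:mult}, which gives the dependence stated in
Theorem \ref{thm:main}. \qed

\end{document}
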